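\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\wh}{\widehat}

\begin{document}
\begin{center}\LARGE Optimal rates and exact reconstruction in monochromatic phaseless inverse scattering\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the recovery of a compactly supported Schr\"odinger potential in dimension $d\ge2$ from differential cross sections measured at one energy $E$ in the presence of known background potentials. We improve the convergence rates of Agaltsov, Hohage and Novikov for all the backgrounds that they admit. For suitable backgrounds of their class, $n-d$ iterations recover a potential in $W^{n,1}$ with error $\mathcal O(E^{-(n-d)/2})$. No method that tolerates polynomially small noise has a better exponent, even if it is given the phase. For exact data we remove the error altogether: a single cross section at any fixed $E>0$ determines a real bounded potential. We prove this for generic smooth backgrounds that extend beyond the potential on two opposite sides, for explicit radial backgrounds, and for every nonzero real background placed far enough away. In the last case an iteration converges to the exact phase at fixed energy.
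\end{abstract}

\section{Introduction}
The scattering of a particle of energy $E=\kappa^2>0$ by an object in a bounded domain $D\subset\mathbb R^d$, $d\ge2$, is governed by
\begin{equation}
-\Delta\psi+v\psi=E\psi,\qquad v\in L^\infty(\mathbb R^d),\quad \supp v\subset D.
\end{equation}
Let $G$ be convolution with the outgoing fundamental solution $G^+$ of $\Delta+E$. The scattering solutions and the scattering amplitude of a potential $V$ are given by
\begin{equation}\label{LS}
\psi_V(\cdot,k)=e^{ikx}+GV\psi_V(\cdot,k),\qquad
f_V(k,l)=(2\pi)^{-d}\int e^{-ilx}V(x)\psi_V(x,k)\,dx,
\end{equation}
where $(k,l)\in\mathcal M_E=\{(k,l)\in\mathbb R^{2d}:|k|=|l|=\kappa\}$. Experiments provide only the differential cross section $|f_v|^2$, which does not change when $v$ is translated. One therefore adds known, bounded, compactly supported background potentials $w_1,\dots,w_L$.

\begin{problem}\label{prob}
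Find $v$ from $|f_v|^2,|f_{v+w_1}|^2,\dots,|f_{v+w_L}|^2$, or from some of these, at one energy $E$.
\end{problem}

Let $v\in W^{n,1}(\mathbb R^d)$ with an integer $n>d$. The known iterative reconstructions $u^{(j)}_E$ satisfy, as $E\to\infty$, bounds of the form
\begin{equation}\label{alpha}
\|u^{(j)}_E-v\|_{L^\infty}=\mathcal O(E^{-\alpha_j(\theta)}),\qquad
\alpha_j(\theta)=\min\Bigl\{\frac{n-d}2,\ \frac12\sum_{i=1}^j\Bigl(\frac{n-d}{n-d+\theta}\Bigr)^i\Bigr\},
\end{equation}
where $\theta\ge0$ measures the loss of the method. Agaltsov, Hohage and Novikov \cite{AHN} use two backgrounds whose Fourier transforms have modulus at least $c(1+|p|)^{-\sigma}$. They obtain $\theta=d+2\sigma$ for their type A and a larger $\theta$ for their type B. Their iteration does not converge to $v$ at fixed energy.

The present paper contains two groups of results.
\begin{itemize}
\item Under the hypotheses of \cite{AHN} we obtain $\theta\le\sigma$ for both types. If the Fourier transforms are also $\mathcal O(|p|^{-\sigma})$ and $\sigma\le n$, we obtain $\theta=0$, that is, $\alpha_j=\frac12\min\{j,n-d\}$ (Theorem \ref{rate}). The exponent $(n-d)/2$ is optimal for stable methods (Proposition \ref{lower}). For $d=2$ and $\sigma=3$, for example, the limiting exponent rises from $(n-2)/16$ to $(n-2)/2$.
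\item For three classes of backgrounds $w$, the single function $|f_{v+w}|^2$ at an arbitrary fixed $E>0$ determines a real $v\in L^\infty$ exactly (Theorems \ref{generic}, \ref{radial} and \ref{far}).
\end{itemize}

The study of Problem \ref{prob} for $d\ge2$ began with \cite{N16}, where uniqueness was proved for data on an interval of energies. The phaseless Born approximation was estimated in \cite{AN}. Novikov and Sivkin \cite{NS} reduced the number of backgrounds to one under a separation condition, and Hohage, Novikov and Sivkin \cite{HNS} constructed iterations in that setting. Their exponents, which we quote from memory and do not use, correspond to $\theta=d+\sigma$. All these iterations descend from the scheme of \cite{N15} for phased data, which has $\theta=d$. With phased data, the exponent $(n-d)/2$ was reached by other methods for $d=2$ in \cite{N98}, and up to an arbitrarily small loss for $d=3$ in \cite{N05}.

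The fixed-energy uniqueness theorems of \cite{XZZ,ZG} use superpositions of incident waves, as do the scattered-field reconstructions of \cite{SY}. Such data contain relative phases that are absent in Problem \ref{prob}. Phase ambiguities of rotation invariant amplitudes were studied in \cite{IM}. We know of no earlier exact solution of Problem \ref{prob} for general $v$.

All proofs are in Appendix \ref{proofs}.

\section{Scattering with phase information}
\subsection{Known facts}
We write $\jp=1+|p|$, $B_r=\{|x|\le r\}$ and $\wh u(p)=\mathcal Fu(p)=(2\pi)^{-d}\int e^{ipx}u\,dx$, so that $\wh{uv}=\wh u*\wh v$. The norm of $W^{n,1}$ is $\|u\|_{n,1}=\max_{|J|\le n}\|\partial^Ju\|_{L^1}$. Agmon's estimate \cite{Ag} gives
\begin{equation}\label{agmon}
\|G\|_{L^2(B_r)\to L^2(B_r)}\le C_r\kappa^{-1},\qquad\kappa\ge1.
\end{equation}
Thus \eqref{LS} is uniquely solvable for large $E$. For real $V$ it is uniquely solvable for every $E>0$, and the optical theorem holds:
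\begin{equation}\label{optical}
\Im f_V(k,k)=-c_{d,E}\int_{|l|=\kappa}|f_V(k,l)|^2\,dl,\qquad c_{d,E}>0.
\end{equation}
The two-potential formula reads
\begin{equation}\label{two}
(f_{v+w}-f_w)(k,l)=(2\pi)^{-d}\int\psi_w(\cdot,-l)\,T_{v,w}\psi_w(\cdot,k)\,dx,\quad
T_{v,w}=v+v\bigl(1-G(v+w)\bigr)^{-1}Gv.
\end{equation}
We also use uniqueness with phase information; see \cite{N88,Na} for $d\ge3$ and \cite{Bu,BIY} for $d=2$.
\begin{quote}
(U) A real, bounded, compactly supported $V$ is determined by $f_V$ on $\mathcal M_E$ for any one $E>0$.
\end{quote}

By \eqref{LS}, $f_V$ extends holomorphically to $Q\times Q$, where $Q=\{l\in\mathbb C^d:l\cdot l=E\}$. Every point of $Q$ has the form $\kappa(e\cos\zeta+e'\sin\zeta)$ with real orthonormal $e,e'$ and $\zeta\in\mathbb C$. Hence $Q$ is connected, and a holomorphic function on $Q$ is determined by its values at real points. We put $g^*(l)=\overline{g(\bar l)}$, and likewise on $Q\times Q$. Then $f_Vf_V^*$ is the holomorphic extension of $|f_V|^2$.

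\subsection{The Born remainder}
For $s\ge0$ put
\[
|F|_s=\|F\|_{L^1}+\|\jp^sF\|_{L^\infty},\qquad \|u\|_\A=\|\wh u\|_{L^1}\ge\|u\|_{L^\infty}.
\]
Note that $|F*H|_s\le C_s|F|_s|H|_s$. Let $R_V(k,l)=f_V(k,l)-\wh V(k-l)$.

\begin{lemma}\label{born}
Let $V,V'$ be supported in $B_\rho$ with $|\wh V|_s,|\wh{V'}|_s\le K$. There are $C,E_0$, depending only on $d,\rho,s,K$, such that for $E\ge E_0$
\[
|R_V(k,l)-R_{V'}(k,l)|\le\kappa^{-1}\bigl(\Theta*|\wh V-\wh{V'}|\bigr)(k-l)\quad\text{on }\mathcal M_E
\]
with a function $\Theta\ge0$ satisfying $|\Theta|_s\le C$. In particular, $|R_V(k,l)|\le C\kappa^{-1}\langle k-l\rangle^{-s}$.
\end{lemma}

In \cite{N15,AHN} this difference is bounded uniformly in $k-l$. Here the majorant is integrable, which removes the loss $d$, and it decays, which offsets the division by $\wh w$. Weighted norms in momentum space were used for phased data in \cite{N05}.

\section{Iterative reconstruction at high energies}\label{high}
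\subsection{Background potentials and linear formulas}
In this section potentials may be complex. We assume $\supp v\subset D$ and $\|v\|_{n,1}\le K$, so that $|\wh v|\le C\jp^{-n}$. Let $w$ be compactly supported with
\begin{equation}\label{w}
|\wh w(p)|\ge c\jp^{-\sigma},\qquad|\wh w|_s<\infty\ \text{ for some }s\in[0,n],\qquad\theta:=\sigma-s\ge0.
\end{equation}
Constants may depend on $d,n,K,D$, the backgrounds and the cutoff functions, but not on $v$ or $E$.

The backgrounds of \cite{AHN} are built from translates of a continuous function whose Fourier transform is positive, and therefore integrable. They all satisfy \eqref{w} with $s=0$. The construction of \cite[Lemma 1]{AN} gives
\begin{equation}\label{example}
w=(\varphi*\varphi)\cdot\mathcal F^{-1}(1+|p|^2)^{-\sigma/2},\qquad\sigma>d,
\end{equation}
where we take $\varphi\in C_c^\infty$ radial, nonnegative and nonzero. Then $w\ge0$ and $\wh w\asymp\jp^{-\sigma}$, so we may take $\theta=\max\{0,\sigma-n\}$. The choice $\sigma=d+1$ gives $\theta=0$ for every $n>d$.

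We use only the $d$-dimensional family of pairs
\[
k,l=\pm\tfrac p2+\bigl(E-\tfrac{|p|^2}4\bigr)^{1/2}\gamma(p),\qquad|p|\le2\kappa,
\]
where $\gamma(p)\perp p$ is a measurable unit vector field. We regard $f_V$ and $R_V$ as functions of $p$. Let $\varepsilon=1$ if $|f_v|^2$ is measured and $\varepsilon=0$ otherwise. For $m=1,\dots,L$ put
\[
S_m[u]=|f_{u+w_m}|^2-\varepsilon|f_u|^2-|\wh w_m|^2,\quad
P_m[u]=|\wh u+\wh w_m|^2-\varepsilon|\wh u|^2-|\wh w_m|^2,\quad \N=S-P.
\]
Fix $\chi\in C_c^\infty$ with $\chi=1$ on $D$, and let $Z=\wh v\,\overline{\wh w}$. In each of the following configurations we define a linear operator $\mathcal L$.

\paragraph{Type A:} $w_1=w$, $w_2=iw$, $\varepsilon=1$. Here $P_1[v]+iP_2[v]=2Z$, and we put $\mathcal LF=(F_1+iF_2)/(2\overline{\wh w})$.

\paragraph{Type B:} $w_1=w$, $w_2=w(\cdot-y)$ with $y\ne0$, $\varepsilon=1$. Here $P_1[v]-e^{-ipy}P_2[v]=(1-e^{-2ipy})Z$. Choose $M\in\mathbb N$ such that $D-2My$ misses $\supp\chi$, and put
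\[
\mathcal LF=\frac{F_1-e^{-ipy}F_2}{\overline{\wh w}}\sum_{m=0}^{M-1}e^{-2impy}.
\]
Then $\mathcal LP[v]$ is the Fourier transform of $v-v(\cdot+2My)$. This replaces the interpolation across the zeros of $\sin(py)$ in \cite{AN,AHN}.

\paragraph{Type C:} $L=1$, $w_1=w$. We assume that $\Xi=\overline D-\supp w$ misses $-\Xi$ and, if $\varepsilon=0$, also misses $\overline D-\overline D$. Let $\eta\in C_c^\infty$ equal $1$ on $\Xi$ and $0$ on the sets just named. Since $\mathcal F^{-1}Z$ is supported in $\Xi$, we have $\wh\eta*P_1[v]=Z$, and we put $\mathcal LF=(\wh\eta*F_1)/\overline{\wh w}$. This way of isolating $Z$ is that of \cite{NS,HNS}.

\medskip
In all cases
\begin{equation}\label{L}
\mathcal LP[v]=\wh{v_\sharp},\qquad\chi v_\sharp=v,\qquad|\wh{v_\sharp}|\le2|\wh v|,\qquad|\mathcal LF|\le C\jp^\sigma\,\mu*|F|,
\end{equation}
where $\mu$ is the Dirac measure or $|\wh\eta|\,dp$.

\subsection{Iterative step}
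We allow noisy data $S^{\rm meas}$ with
\begin{equation}\label{noise}
\|S^{\rm meas}-S[v]\|_{L^\infty(B_{2\kappa})}\le\kappa^{-n-\sigma}.
\end{equation}
Let $1_r$ be the indicator function of $B_r$. For $1\le r\le\kappa$ define
\[
\mathcal T_ru=\chi\,\mathcal F^{-1}\Bigl[1_r\,\mathcal L\bigl(1_{2r}(S^{\rm meas}-\N[u])\bigr)\Bigr].
\]
As in \cite{AHN}, one step requires the scattering amplitudes of at most $L+1$ known potentials.

\begin{lemma}\label{step}
There are $K_1,C,c_0,E_0>0$ with the following property. If $E\ge E_0$, $1\le r\le\kappa$ and $r^\theta\le c_0\kappa$, then $\mathcal T_r$ maps
$\mathcal U=\{u:\supp u\subset\supp\chi,\ |\wh u|_s\le K_1\}$
into itself, and
\begin{equation}\label{contr}
\|\mathcal T_ru-v\|_\A\le C\kappa^{-1}r^\theta\|u-v\|_\A+Cr^{d-n},\qquad u\in\mathcal U.
\end{equation}
\end{lemma}

\subsection{Iterations}
Let $u_E^{(0)}=0$ and $u^{(j)}_E=\mathcal T_{r_j}u^{(j-1)}_E$.

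\begin{theorem}\label{rate}
Assume \eqref{w} and \eqref{noise}, with backgrounds of type A, B or C.

(i) If $r_j=E^{\alpha_j(\theta)/(n-d)}$, then $\|u_E^{(j)}-v\|_{L^\infty}=\mathcal O(E^{-\alpha_j(\theta)})$ for each $j$ as $E\to\infty$.

(ii) If $r_j=\tau\kappa^{1/\max\{1,\theta\}}$ with a sufficiently small fixed $\tau>0$, then for all large $E$ and all $j$
\[
\|u_E^{(j)}-v\|_{L^\infty}\le C2^{-j}+CE^{-\frac{n-d}{2\max\{1,\theta\}}}.
\]
\end{theorem}

For the backgrounds \eqref{example} the exponent $(n-d)/2$ is thus reached whenever $\sigma\le n+1$. For $d\ge3$ and separated supports this restriction can be dropped.

\begin{proposition}\label{sep}
In the setting of Theorem \ref{rate} let $d\ge3$, $\varepsilon=1$ and $|\wh w|\asymp\jp^{-\sigma}$ with any $\sigma>d$. Suppose that $\supp\chi\subset\{x_d<0\}$ and $\supp w_m\subset\{x_d>0\}$, and choose $\gamma(p)\perp e_d$. If $r_j=\tau\kappa$ with a sufficiently small fixed $\tau>0$, then $\|u_E^{(j)}-v\|_{L^\infty}=\mathcal O(E^{-\min\{j,n-d\}/2})$ for each $j$.
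\end{proposition}

\subsection{Optimality}
\begin{proposition}\label{lower}
Let $w_0=0$, let $w_1,\dots,w_L$ be bounded and compactly supported, and let $\beta,\delta>0$. For every large $E$ there is a real $u\in C_c^\infty(D)$ such that
\[
\|u\|_{n,1}\le1,\qquad\|u\|_{L^\infty}\ge E^{-\frac{n-d}2-\delta},\qquad
\max_{0\le m\le L}\ \sup_{\mathcal M_E}|f_{w_m+u}-f_{w_m-u}|\le E^{-\beta}.
\]
\end{proposition}

Data with errors of order $E^{-\beta}$ cannot distinguish $u$ from $-u$. So no method that tolerates such errors has an exponent above $(n-d)/2$ on the unit ball of $W^{n,1}$, even with full phased data. The proof is a dimension count in the spirit of \cite{Ma,KRS}.

\section{Exact reconstruction at fixed energy}\label{exact}
In this section all potentials are real, bounded and compactly supported. The data consist of the single function $|f_{v+w}|^2$ on $\mathcal M_E$. By analyticity, any nonempty open subset of $\mathcal M_E$ would do.

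\subsection{Generic background potentials}
Let $\Omega\ne\varnothing$ be open and bounded, not necessarily connected. Let $\mathcal W$ be the closure in $C^\infty(\mathbb R^d)$ of the real functions in $C_c^\infty(\Omega)$. Fix a unit vector $e$ and consider the slab
\[
\Sigma=\bigl\{x:\ \inf_{z\in\Omega}ze<xe<\sup_{z\in\Omega}ze\bigr\}.
\]

\begin{theorem}\label{generic}
All $w$ in a dense $G_\delta$ subset of $\mathcal W$ have the following property. For every $E>0$ and all $v,v'$ supported in $\Sigma$, the equality $|f_{v+w}|=|f_{v'+w}|$ on $\mathcal M_E$ implies $v=v'$.
\end{theorem}

\begin{remark}
The set $\Omega$ may consist of two arbitrarily small balls on opposite sides of $D$, or it may be a long thin rod beside $D$. Any given background can be absorbed into $v$, so it acquires the uniqueness property after an arbitrarily small smooth perturbation in two suitably placed balls. Such a perturbation preserves \eqref{w}. Some geometric condition is necessary: if $\supp w\subset D$, then $u-w$ and $u(\cdot-y)-w$ have the same data.
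\end{remark}

\subsection{Radial background potentials}
\begin{theorem}\label{radial}
Let $w$ be radial. Suppose that, for some $R_0\ge2\rho>0$, the restriction of $w$ to $\{|x|>R_0\}$ is nonzero and does not change sign. For every $E>0$ and all $v,v'$ supported in $B_\rho$, the equality $|f_{v+w}|=|f_{v'+w}|$ on $\mathcal M_E$ implies $v=v'$.
\end{theorem}

This covers the indicator function of a thin spherical shell outside $B_{2\rho}$, and the potentials \eqref{example} with large enough support. The proof uses an idea of Itzykson and Martin \cite{IM}: unitarity makes the imaginary part of a rotation invariant amplitude grow more slowly at complex angles than the real part.

\subsection{Arbitrary distant background potentials}
Fix $E,K>0$. Let $v$ and $w\neq0$ be supported in $B_\rho$, with $\|v\|_{L^\infty}\le K$, and let $w_y=w(\cdot-y)$. For $g$ holomorphic on $Q$ put $\|g\|_\lambda=\sup_Q|g(l)|e^{-\lambda|\Im l|}$. For a fixed real $k\in Q$ and $q\in L^2(B_\rho)$ define
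\[
a[q](l)=\int e^{-ilx}q\,dx,\qquad Wq=w(1-Gw)^{-1}\bigl[(e^{ikx}+Gq)(\cdot+y)\bigr],\qquad b[q]=a[Wq].
\]
These maps do not involve $v$. With $q_\star=v\psi_{v+w_y}(\cdot,k)$, equation \eqref{LS} gives
\begin{equation}\label{ab}
f_{v+w_y}(k,\cdot)=F[q_\star],\qquad F[q]:=(2\pi)^{-d}\bigl(a[q]+e^{-ily}b[q]\bigr).
\end{equation}

\begin{theorem}\label{far}
There are $y_0,K_2,C$ and a nonempty open set $\Gamma$ of incident vectors, depending only on $d,\rho,E,K,w$, such that the following holds for $|y|\ge y_0$ and $k\in\Gamma$. The function $|f_{v+w_y}(k,\cdot)|^2$ determines $h=a[q_\star]b[q_\star]^*$. Let $q_0=0$, and let $q_{j+1}$ be any solution of the convex problem
\begin{equation}\label{min}
\text{minimize }\ \bigl\|h-a[q]\,b[q_j]^*\bigr\|_{2\rho}\quad\text{subject to }\ \|q\|_{L^2(B_\rho)}\le K_2.
\end{equation}
Then
\[
\sup_{l\in Q\cap\mathbb R^d}\bigl|F[q_j](l)-f_{v+w_y}(k,l)\bigr|\le C\bigl(C|y|^{-\frac{d-1}2}\bigr)^j\longrightarrow0.
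\]
In particular, $|f_{v+w_y}|^2$ determines $v$ among the potentials supported in $B_\rho$ and bounded by $K$.
\end{theorem}

\section{Conclusions}
With a suitable background, the missing phase costs nothing in the high-energy convergence rate, and it does not destroy uniqueness at any fixed energy. The following questions remain open.
\begin{itemize}
\item \emph{Very smooth backgrounds.} For $\theta>1$, outside the setting of Proposition \ref{sep}, we improve the known exponents but do not reach $(n-d)/2$.
\item \emph{Prescribed backgrounds.} We have not proved exact uniqueness for every nonzero background at a prescribed distance from $D$.
\item \emph{Stability and computation.} Section \ref{exact} relies on analytic continuation and gives no stability estimates. We have not tested the iterations numerically.
\end{itemize}

\appendix
\section{Proofs}\label{proofs}
\subsection{Proof of Lemma \ref{born}}
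Let $\chi_1,\chi_2\in C_c^\infty$ equal $1$ on $B_\rho$, and put $G_k=\chi_1e^{-ikx}Ge^{ikx}\chi_2$. Then $\wh{G_ku}(p)=\int\mathcal K(p,q)\wh u(q)\,dq$ with
\begin{equation}\label{kernel}
\mathcal K(p,q)=(2\pi)^{-d}\iint\chi_1(x)e^{-i(k-p)x}\,G^+(x-z)\,e^{i(k-q)z}\chi_2(z)\,dx\,dz.
\end{equation}
The operator $\partial_x+\partial_z$ annihilates $G^+(x-z)$. Hence $(p-q)^J\mathcal K$ is a linear combination of integrals of the same form with differentiated cutoffs. Each of them is $\mathcal O(\kappa^{-1})$ by \eqref{agmon}. Thus, uniformly in $k$,
\[
|\mathcal K(p,q)|\le\kappa^{-1}\omega(p-q),\qquad\omega(p)=C\jp^{-s-d-1}.
\]
For large $E$ the Born series gives
\begin{equation}\label{series}
R_V(k,l)=\sum_{j\ge1}\mathcal F\bigl[(VG_k)^jV\bigr](k-l).
\end{equation}
Replacing the factors $V$ by $V'$ one at a time, we obtain the claim with
\[
\Theta=\sum_{j\ge1}(j+1)\kappa^{1-j}\bigl(\omega*(|\wh V|+|\wh{V'}|)\bigr)^{*j}.
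\]
For large $\kappa$ this series converges in $|\cdot|_s$ and has a bounded sum. The last assertion is the case $V'=0$. \qed

\subsection{Proof of Lemma \ref{step}}
By \eqref{L}, $\mathcal T_ru-v=\chi\mathcal F^{-1}(F_1+F_2)$, where
\begin{align*}
F_1&=1_r\mathcal L\bigl(1_{2r}(\N[v]-\N[u])\bigr),\\
F_2&=1_r\mathcal L\bigl(1_{2r}(S^{\rm meas}-S[v])\bigr)-1_r\mathcal L\bigl((1-1_{2r})P[v]\bigr)-(1-1_r)\wh{v_\sharp}.
\end{align*}
The first term of $F_2$ is bounded by $Cr^\sigma\kappa^{-n-\sigma}\le Cr^{-n}$. The second is bounded by $Cr^\sigma\mu(\{|p|\ge r\})\le Cr^{-n}$. Therefore $|F_2|\le C\max\{r,|p|\}^{-n}$, and
\begin{equation}\label{F2}
\|F_2\|_{L^1}\le Cr^{d-n},\qquad|\wh v+\wh\chi*F_2|_s\le C_1.
\end{equation}
The constant $C_1$ does not depend on $u$. We put $K_1=C_1+1$ and let $u\in\mathcal U$.

The difference of the values of $|f_V|^2-|\wh V|^2$ at $V$ and $V'$ has modulus at most
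\[
2|\wh V-\wh{V'}|\,|R_V|+\bigl(2|\wh{V'}|+|R_V|+|R_{V'}|\bigr)|R_V-R_{V'}|.
\]
Apply Lemma \ref{born} to the pairs $(v,u)$ and $(v+w_m,u+w_m)$, and let $\Theta$ be the sum of the resulting functions. With $H=|\wh u-\wh v|+\Theta*|\wh u-\wh v|$ we get
\begin{equation}\label{N}
|\N[v]-\N[u]|\le C\kappa^{-1}\jp^{-s}H,\qquad\|H\|_{L^1}\le C\|u-v\|_\A,\qquad|H|_s\le C.
\end{equation}
From \eqref{L} and $\jp\le\langle q\rangle\langle p-q\rangle$ it follows that $|F_1|\le C\kappa^{-1}r^{\sigma-s}(\langle\cdot\rangle^s\mu)*H$. All moments of $\mu$ are finite, so
\[
\|F_1\|_{L^1}\le C\kappa^{-1}r^\theta\|u-v\|_\A,\qquad|\wh\chi*F_1|_s\le C\kappa^{-1}r^\theta.
\]
The last quantity is at most $1$ if $c_0$ is small. Together with \eqref{F2} this proves both claims. \qed

\subsection{Proof of Theorem \ref{rate}}
(i) Put $\alpha_0=0$. Summing the geometric series in \eqref{alpha} shows that $\theta\alpha_j<(n-d)/2$. Hence $r_j^\theta=o(\kappa)$, and Lemma \ref{step} applies at each step for large $E$. By induction the error of $u^{(j)}_E$ in $\|\cdot\|_\A$ is $\mathcal O(E^{-\alpha_j})$, provided that
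\[
\alpha_j\,\frac{n-d+\theta}{n-d}\le\alpha_{j-1}+\frac12.
\]
If $\alpha_{j-1}<(n-d)/2$, this follows directly from \eqref{alpha}. Otherwise $\alpha_j=\alpha_{j-1}=(n-d)/2$ and $\theta<1$, and it holds again.

(ii) For small $\tau$ and large $E$, Lemma \ref{step} applies and the factor $C\kappa^{-1}r^\theta$ in \eqref{contr} is at most $\frac12$. It remains to iterate \eqref{contr}. \qed

\subsection{Proof of Proposition \ref{sep}}
Define $\mathcal U$ with $s=0$. Let $I[u]=f_{u+w_m}-f_u-f_{w_m}$. It is the sum of those terms in the expansion of \eqref{series} for $V=u+w_m$ that contain both $u$ and $w_m$.

Consider a factor $G_k$ that stands between $u$ and $w_m$. We may take its two cutoffs to be supported in the corresponding open half-spaces. On their supports $|x_d-z_d|\ge2c_1|x-z|$ for some $c_1\in(0,1)$. There $G^+(x-z)$ equals $e^{i\kappa|x-z|}$ times a function that is $\mathcal O(\kappa^{(d-3)/2})$ together with all its derivatives. In \eqref{kernel}, integrate by parts in the last coordinate of the variable on the side of $w_m$. Arguing as before for the decay in $p-q$, we get $|\mathcal K(p,q)|\le C\kappa^{-1-\sigma}\omega(p-q)$, except on the set
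\[
(k-p)_d>c_1\kappa\quad\text{for }w_mG_ku,\qquad\qquad(k-q)_d<-c_1\kappa\quad\text{for }uG_kw_m.
\]

Now let $|k-l|\le c_1\kappa$. Since $\gamma\perp e_d$, we have $|k_d|=|l_d|\le c_1\kappa/2$. In a term of $I[u]$ choose a maximal block $(w_mG_k)^iw_m$. Its kernel is majorized by the convolution kernel $|\wh w|*(\kappa^{-1}\omega*|\wh w|)^{*i}\le C(C/\kappa)^i\langle\cdot\rangle^{-\sigma}$. The block has one or two adjacent factors $G_k$. Either one of them gains $\kappa^{-\sigma}$, or the momenta entering and leaving the block differ by at least $c_1\kappa/2$, and the block itself gains $\kappa^{-\sigma}$.

We estimate the block in $L^\infty$ and all other majorants in $L^1$. A term with $j$ factors $G_k$ is then bounded by $C^j\kappa^{-j-\sigma}$ times the product of the $\A$-norms of its factors $u$. The terms are multilinear in these factors, so summation gives
\[
|I[u]-I[v]|\le C\kappa^{-1-\sigma}\|u-v\|_\A,\qquad|I[u]|\le C\kappa^{-1-\sigma}.
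\]

Put $Y[u]=f_{w_m}+I[u]$. Lemma \ref{born} gives $|Y[u]-\wh w_m|\le C\kappa^{-1}\jp^{-\sigma}$ and $|f_v|\le C\jp^{-n}$. Moreover,
\[
\N_m[u]=2\Re\bigl(\overline{R_u}\,Y[u]+\overline{\wh u}\,(Y[u]-\wh w_m)\bigr)+|Y[u]|^2-|\wh w_m|^2.
\]
Hence $|\N[v]-\N[u]|\le C\kappa^{-1}\jp^{-\sigma}H$ for $|p|\le c_1\kappa$, with
\[
H=|\wh u-\wh v|+\Theta*|\wh u-\wh v|+(\jp^{-n}+\jp^{-\sigma})\|u-v\|_\A.
\]
Here $\|H\|_{L^1}\le C\|u-v\|_\A$ and $|H|_0\le C$. With this in place of \eqref{N}, the proof of Lemma \ref{step} yields its conclusion with $\theta=0$ for $r\le c_1\kappa/2$. Iteration finishes the proof. \qed

\subsection{Proof of Proposition \ref{lower}}
Let $B\subset D$ be a ball of radius $1/\kappa$, and let $2B$ be the concentric ball of twice the radius. Consider the restriction map $L^2(2B)\to L^2(B)$ on solutions of $(-\Delta+w_m-E)\psi=0$. After dilation by $\kappa$, the equation has uniformly bounded coefficients. Write the map as a product of $J$ restrictions between concentric balls. By Caccioppoli's inequality each factor is bounded from $L^2$ to $H^1$, so its $i$-th singular value is at most $C_Ji^{-1/d}$. The $i$-th singular value of the product is therefore at most $C_J'i^{-J/d}$.

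Fix $\eta>0$ and take $J$ large. By \eqref{agmon} the functions $\psi_{w_m}(\cdot,k)$ are bounded in $L^2(2B)$. So for large $E$ there are at most $\kappa^\eta$ orthonormal functions $g_i\in L^2(B)$ whose span lies within $E^{-\beta-1}$ of every $\psi_{w_m}(\cdot,k)|_B$.

Let $M=\lceil2(L+1)\kappa^{2\eta}\rceil+1$. The ball $B$ contains $M$ disjoint balls with centres $x_i$ and radius $t=c\kappa^{-1}M^{-1/d}$. Fix a real $\varphi\in C_c^\infty(B_1)$ with $\|\varphi\|_{n,1}=1$, and put
\[
u_\xi=t^{n-d}\sum_i\xi_i\,\varphi\bigl((x-x_i)/t\bigr),\qquad\xi\in\mathbb R^M,\quad\sum_i|\xi_i|=1.
\]
Then $\|u_\xi\|_{n,1}\le1$. Also $\|u_\xi\|_{L^\infty}\ge ct^{n-d}/M\ge E^{-(n-d)/2-\delta}$ if $\eta$ is small and $E$ is large.

The numbers $\int g_i\,T_{u_\xi,w_m}g_{i'}\,dx$ depend continuously on $\xi$ and have at most $M-1$ real components in total. By the Borsuk--Ulam theorem they agree at some pair $\pm\xi$. The operators $T_{u_\xi,w_m}$ are uniformly bounded on $L^2(B)$ by \eqref{agmon}. Hence \eqref{two} gives $|f_{w_m+u_\xi}-f_{w_m-u_\xi}|\le CE^{-\beta-1}$. \qed

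\subsection{Proof of Theorem \ref{generic}}
After a rigid motion, $\Sigma=\{|x_1|<h\}$. Choose $x^\pm\in\overline\Omega$ with $x_1^\pm=\pm h$. We shall show that, for generic $w$, suitable complex exponentials turn $w$ into any prescribed multipoles at $x^\pm$.

\paragraph{The set of backgrounds.}
For a pair $J=(J_+,J_-)$ of multi-indices let $m=1+\max|J_\pm|$ and $\Lambda_\pm\varphi=\partial^{J_\pm}\varphi(x^\pm)$. Let $\|\cdot\|_{-m}$ be the norm dual to that of $C_b^m(\mathbb R^d)$. Put $e^\pm_{\tau,t}(x)=e^{\tau(\pm x_1+ix_2-t)}$, and for $j\in\mathbb N$ let
\[
U_{J,j}=\bigl\{w\in\mathcal W:\ \max_\pm\|e^\pm_{\tau,t}w-\Lambda_\pm\|_{-m}<1/j\ \text{ for some }\tau>j,\ t>h-1/j\bigr\}.
\]
This set is open.

To see that it is dense, take a real $w_0\in C_c^\infty(\Omega)$. Choose $t>0$ with $h-1/j<t<h$ and $\supp w_0\subset\{|x_1|<t\}$. Differentiating mollifiers supported close to $x^\pm$, we find real $g_\pm\in C_c^\infty(\Omega\cap\{\pm x_1>t\})$ with $\|g_\pm-\Lambda_\pm\|_{-m}<1/j$. Let
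\[
w_\tau=w_0+2\cos(\tau x_2)\bigl(e^{\tau(t-x_1)}g_++e^{\tau(t+x_1)}g_-\bigr).
\]
Then $w_\tau\to w_0$ in $C^\infty$ as $\tau\to\infty$, and
\[
e^\pm_{\tau,t}w_\tau-g_\pm=e^{2i\tau x_2}g_\pm+e^\pm_{\tau,t}w_0+(1+e^{2i\tau x_2})e^{\pm2\tau x_1}g_\mp.
\]
In $\|\cdot\|_{-m}$ the first term is $\mathcal O(1/\tau)$, by one integration by parts. The other two are exponentially small. Hence $w_\tau\in U_{J,j}$ for large $\tau$. By Baire's theorem, $\bigcap_{J,j}U_{J,j}$ is a dense $G_\delta$ subset of the Fr\'echet space $\mathcal W$. Let $w$ belong to it.

\paragraph{What the data determine.}
Fix $E>0$ and a real $k\in Q$. Let $\psi=\psi_{v+w}(\cdot,k)$ and $f=f_{v+w}(k,\cdot)$, and define $\psi',f'$ likewise for $v'$. Choose $h_0<h$ such that $v,v'$ are supported in $\{|x_1|<h_0\}$. Let $\phi\in C_c^\infty$ vanish near $\supp v$ and equal $1$ near $\overline\Omega\cap\{|x_1|\ge h_0\}$. Then $\phi\psi\in C_c^\infty$, and $(v+w)\psi-w\phi\psi$ is supported in $\{|x_1|\le h_0\}$.

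Given $J$, let $\tau_j,t_j$ be as in the definition of $U_{J,j}$, and put
\[
l_j^\pm=\pm i\tau_je_1-\sqrt{E+\tau_j^2}\;e_2\in Q.
\]
These two points are complex conjugate. Moreover,
\[
e^{-\tau_jt_j}e^{-il_j^\pm x}=e^\pm_{\tau_j,t_j}(x)\,e^{i\delta_jx_2},\qquad\delta_j=\sqrt{E+\tau_j^2}-\tau_j\to0.
\]
This function tends to zero uniformly on $\{|x_1|\le h_0\}$, while $e^{i\delta_jx_2}\phi\psi\to\phi\psi$ in $C^m_b$. By \eqref{LS},
\[
(2\pi)^de^{-\tau_jt_j}f(l_j^\pm)\longrightarrow\partial^{J_\pm}\psi(x^\pm).
\]
The product $f(l_j^+)\overline{f(l_j^-)}$ is a value of $ff^*=f'f'^*$. Therefore, for all $J_+,J_-$,
\begin{equation}\label{jets}
\partial^{J_+}\psi(x^+)\,\overline{\partial^{J_-}\psi(x^-)}=\partial^{J_+}\psi'(x^+)\,\overline{\partial^{J_-}\psi'(x^-)}.
\end{equation}

\paragraph{Recovery of the phase.}
In the half-spaces $\{\pm x_1>h_0\}$ both $\psi$ and $\psi'$ solve $(-\Delta+w-E)\psi=0$, and both equal $e^{ikx}+o(1)$ at infinity. By strong unique continuation, neither vanishes to infinite order at $x^+$ or at $x^-$. So \eqref{jets} yields a constant $c$ such that $\psi'-c\psi$ vanishes to infinite order at $x^+$. Then $\psi'=c\psi$ in $\{x_1>h_0\}$, and the behaviour at infinity forces $c=1$. By analyticity $\psi'=\psi$ outside a large ball, so $f'=f$. Since $k$ was arbitrary, (U) gives $v=v'$. \qed

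\subsection{Proof of Theorem \ref{radial}}
Let $\supp w\subset B_R$. Choose $R_0<R_2<R_1<R$ such that $w$ is nonzero on $\{|x|>R_1\}$.

\paragraph{Partial waves.}
For $m\ge0$ let $\nu=m+\frac d2-1$, $c_m=\Gamma(\nu+1)(2/\kappa)^\nu$ and $j_m(r)=c_mr^{1-d/2}J_\nu(\kappa r)$. On the radial factor of a spherical harmonic $Y_m$ of degree $m$, the operator $G$ acts by
\[
G_mq(r)=-\frac{\pi i}2\int_0^R(rt)^{1-d/2}J_\nu(\kappa r_<)H^{(1)}_\nu(\kappa r_>)\,q(t)\,t^{d-1}dt,
\]
where $r_<=\min\{r,t\}$ and $r_>=\max\{r,t\}$. Thus $(1-Gw)^{-1}(j_mY_m)=\varphi_mY_m$ with $\varphi_m=j_m+G_mw\varphi_m$.

For large $m$, the asymptotics of Bessel functions of large order give $j_m(r)=r^m(1+\mathcal O(1/m))$ and $|J_\nu(\kappa r_<)H^{(1)}_\nu(\kappa r_>)|\le C\nu^{-1}(r_</r_>)^\nu$, uniformly on $(0,R]$. So $G_m$ has norm $\mathcal O(1/m)$ on $r^mL^\infty(0,R)$, and
\begin{equation}\label{phi}
\varphi_m(r)=r^m\bigl(1+\mathcal O(1/m)\bigr)\quad\text{uniformly on }(0,R].
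\end{equation}

For $k\in Q$ expand $e^{ikx}=\sum j_m(|x|)Y_m^k(x/|x|)$, so that $\psi_w(\cdot,k)=\sum\varphi_mY^k_m$. Put $n_m(t)=\int_0^tj_m^2r^{d-1}dr>0$. By \eqref{phi}, $\int_0^\rho|\varphi_m|^2r^{d-1}dr\le Cn_m(\rho)$ for all $m$. Hence $\|\psi_w(\cdot,k)\|_{L^2(B_\rho)}\le C\|e^{ikx}\|_{L^2(B_\rho)}$. Writing $f=f_{v+w}$ and $f'=f_{v'+w}$, we deduce from \eqref{two} that
\begin{equation}\label{type}
|f-f_w|+|f'-f_w|\le Ce^{\rho(|\Im k|+|\Im l|)}\quad\text{on }Q\times Q.
\end{equation}

\paragraph{The background amplitude at $l=\bar k$.}
We have
\[
f_w(k,\bar k)=(2\pi)^{-d}\sum_m\lambda_m\|Y_m^k\|^2_{L^2(\mathbb S^{d-1})},\qquad\lambda_m=\int_0^Rw\varphi_mj_mr^{d-1}dr.
\]
Let $\pm$ be the sign of $w$ on $\{|x|>R_0\}$. For large $m$, \eqref{phi} gives $\pm\Re\lambda_m\ge cR_1^{2m}-CR_0^{2m}$. Next insert $j_m=\overline{\varphi_m-G_mw\varphi_m}$ in $\lambda_m$ and take imaginary parts. This gives $\Im\lambda_m=-\frac\pi2c_m^{-2}|\lambda_m|^2$, which decays faster than any geometric sequence. So for all $m$
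\[
\pm\Re\lambda_m\ge c\,n_m(R_1)-C\,n_m(\rho),\qquad|\Im\lambda_m|\le C\,n_m(\rho).
\]
Since $\sum n_m(t)\|Y_m^k\|^2=\|e^{ikx}\|^2_{L^2(B_t)}$, we obtain for large $|\Im k|$
\begin{equation}\label{growth}
|\Re f_w(k,\bar k)|\ge ce^{2R_2|\Im k|},\qquad|\Im f_w(k,\bar k)|\le Ce^{2\rho|\Im k|}.
\end{equation}

\paragraph{Real parts.}
Write $g^{\rm r}=(g+g^*)/2$ and $g^{\rm i}=(g-g^*)/(2i)$ for the holomorphic extensions of the real and imaginary parts of $g|_{\mathcal M_E}$. Let $X=(f-f')^{\rm r}$. The hypothesis $|f|=|f'|$ means that
\[
X\,(f+f')^{\rm r}=-(f-f')^{\rm i}\,(f+f')^{\rm i}\quad\text{on }Q\times Q.
\]
For $k\in Q$ we have $\Re k\perp\Im k$, so a real orthogonal map interchanges $k$ and $\bar k$. As $w$ is radial, $f_w^*(k,\bar k)=\overline{f_w(k,\bar k)}$. Now \eqref{type} and \eqref{growth} give
\[
|X(k,\bar k)|\le Ce^{(4\rho-2R_2)|\Im k|},\qquad\text{where }4\rho-2R_2<0.
\]
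For real orthonormal $e,e'$ consider
\[
\Phi(t)=\prod_\pm X\bigl(\pm\sqrt{E-t^2}\,e+te',\ \pm\sqrt{E-t^2}\,e-te'\bigr).
\]
The product does not depend on the branch of the root, so $\Phi$ is entire. It has exponential type by \eqref{type}. It decays exponentially in both directions of the imaginary axis, because $l=\bar k$ there. Its Fourier transform along that axis is therefore real analytic and, by the Paley--Wiener theorem, compactly supported. Hence $\Phi=0$.

Let $X_0(\zeta)=X\bigl(\kappa(e\cos\zeta+e'\sin\zeta),\kappa(e\cos\zeta-e'\sin\zeta)\bigr)$. Then $X_0(\zeta)X_0(\pi-\zeta)=\Phi(\kappa\sin\zeta)=0$, so $X_0=0$. These curves cover $\mathcal M_E$, and thus $\Re f=\Re f'$ on $\mathcal M_E$.

\paragraph{Imaginary parts.}
Now $(\Im f)^2=(\Im f')^2$ on the connected real analytic manifold $\mathcal M_E$. So either $\Im f\equiv\Im f'$ or $\Im f\equiv-\Im f'$. In the second case \eqref{optical} forces $f=f'=0$. In both cases $f=f'$, and (U) gives $v=v'$. \qed

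\subsection{Proof of Theorem \ref{far}}
We need a version on $Q$ of the classical Lindel\"of--Malgrange division lemma.

\begin{lemma}\label{div}
There is $\lambda=\lambda(d,\rho)\ge\rho$ with the following property. Let $g,b$ be holomorphic on $Q$, with $\|b\|_\rho\le M$ and $|b(l_0)|\ge1/M$ at some real $l_0\in Q$. Then $\|g\|_\lambda\le C\|gb\|_{2\rho}$, where $C=C(d,\rho,E,M)$.
\end{lemma}

\begin{proof}
We may assume $\|gb\|_{2\rho}=1$. The group $O(d)$ acts transitively on $\{l\in Q:|\Im l|=t\}$. Let $\mathsf m_t\varphi$ be the invariant mean of $\varphi$ over this set. If $\varphi$ is plurisubharmonic, then
\[
\zeta\mapsto\int_{O(d)}\varphi\bigl(\kappa O(e_1\cos\zeta+e_2\sin\zeta)\bigr)\,dO
\]
is subharmonic and depends only on $|\Im\zeta|$. It is thus even and convex in $\Im\zeta$, so $\mathsf m_t\varphi$ is nondecreasing in $t$.

The admissible functions $\log|b|$ are locally uniformly bounded above, and each is at least $-\log M$ somewhere on the real sphere. Since $Q$ is connected, they form a bounded set in $L^1_{\rm loc}(Q)$, by the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. Hence $\mathsf m_t\log|b|\ge-C$ for $t\ge1$. On $\{|\Im l|=t\}$ we have $\log^+|g|\le2\rho t+\log^+|b|-\log|b|$. For $\varphi=\log^+|g|$ this gives $\mathsf m_t\varphi\le3\rho t+C$, first for $t\ge1$ and then, by monotonicity, for all $t$.

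Apply the sub-mean inequality to $A\mapsto\varphi(e^Al)$ on a small fixed ball in the Lie algebra $\mathfrak{so}(d,\mathbb C)$. The set $\mathcal G=\{U\in O(d,\mathbb C):\|U\|\le2\}$ is compact and invariant under left multiplication by $O(d)$. With Haar measure $dU$ we therefore get
\[
\varphi(l)\le C_d\int_{\mathcal G}\varphi(Ul)\,dU\le C_d'\,\mathsf m_{2|l|}\varphi\le C_d'(6\rho|l|+C).
\]
Since $|l|^2=E+2|\Im l|^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{near}
If $q\in L^2(B_\rho)$ and $\lambda\ge\rho$, then $|Gq(x)|\le C|x|^{-(d-1)/2}\|a[q]\|_\lambda$ for $|x|\ge\lambda+4$.
\end{lemma}

\begin{proof}
For $x=te$ with $|e|=1$ and $t>\rho$, Weyl's plane wave representation of $G^+$ gives
\[
Gq(x)=\frac{-i}{2(2\pi)^{d-1}}\int_{\xi\perp e}e^{it\xi_0}\,a[q](\xi+\xi_0e)\,\frac{d\xi}{\xi_0},\qquad\xi_0=\sqrt{E-|\xi|^2+i0}.
\]
So $|Gq|\le C\|a[q]\|_\lambda$ for $|x|\ge\lambda+1$. By interior estimates the same bound holds for $\nabla Gq$ when $|x|\ge\lambda+2$. Let $\phi$ be smooth, with $\phi=0$ on $B_{\lambda+2}$ and $\phi=1$ outside $B_{\lambda+3}$. Uniqueness of outgoing solutions gives $\phi Gq=G[\Delta,\phi]Gq$. The decay of $G^+$ now proves the claim.
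\end{proof}

\paragraph{The cross term.}
With $a=a[q_\star]$ and $b=b[q_\star]$, formula \eqref{ab} gives, for real $l$,
\[
(2\pi)^{2d}|f_{v+w_y}(k,l)|^2=(|a|^2+|b|^2)+e^{ily}a\bar b+e^{-ily}\bar ab.
\]
The three terms have the form $\int e^{-ilx}g_i\,dx$, with $g_i\in L^2$ supported in the balls of radius $2\rho$ about $0,-y,y$. For $|y|>4\rho$ these balls are disjoint.

Such a splitting is unique, by the following known argument (compare \cite{KS}). Suppose that three such terms sum to zero on $\{|l|=\kappa\}$. By Rellich's lemma and analyticity, $G\sum g_i$ vanishes outside the three balls. Its restriction to the $i$-th ball is then a compactly supported solution of $(\Delta+E)u=g_i$, so the $i$-th term vanishes on $\{|l|=\kappa\}$. Hence the data determine $h=ab^*$.

\paragraph{A priori bounds.}
The operators $(1-Gv)^{-1}$ on $L^2(B_\rho)$ are bounded uniformly for real $v$ with $\|v\|_{L^\infty}\le K$. Otherwise, compactness of $G$ and weak-$*$ compactness would give a nonzero solution of $\varphi=Gv\varphi$ with real $v$.

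Put $\delta=|y|^{-(d-1)/2}$. From \eqref{LS} and the decay of $G^+$ we get $\|q_\star\|\le C(1+\delta\|Wq_\star\|)$ and $\|Wq\|\le C(1+\delta\|q\|)$. So $\|q_\star\|\le K_2$ for a suitable $K_2$ and all large $|y|$. For $\|q\|\le K_2$ we also have
\[
\bigl\|b[q]-(2\pi)^de^{iky}f_w(k,\cdot)\bigr\|_\rho\le C\delta.
\]
By (U), $f_w\not\equiv0$. Hence $|f_w(k,l_0)|\ge c>0$ for some real $l_0$ and all $k$ in a nonempty open set $\Gamma$. For these $k$ and large $|y|$, all the functions $b[q]^*$ satisfy the hypotheses of Lemma \ref{div} with one constant $M$.

\paragraph{Convergence.}
The functional in \eqref{min} is convex and continuous, so a minimizer exists. Let $\epsilon_j=\|a[q_j-q_\star]\|_\lambda$. Lemma \ref{near} gives $\|b[q_j]-b[q_\star]\|_\rho\le C\delta\epsilon_j$. Since $q_\star$ is admissible in \eqref{min}, Lemma \ref{div} and the triangle inequality give
\[
\epsilon_{j+1}\le C\bigl\|a[q_{j+1}-q_\star]\,b[q_j]^*\bigr\|_{2\rho}
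\le2C\bigl\|a[q_\star]\,(b[q_\star]-b[q_j])^*\bigr\|_{2\rho}\le C'\delta\epsilon_j.
\]
This proves the error estimate. Two potentials with the same data have the same $h$, so they admit the same sequence $q_j$. Their amplitudes thus agree for $k\in\Gamma$, and by analyticity on all of $\mathcal M_E$. By (U) the potentials are equal. \qed

\end{document}
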